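# Second-order quantum limits to the estimation of qubit phase gates under phase diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a qubit phase gate that is used $N$ times under phase diffusion. Parallel, sequential and indefinite-order schemes are known to share the same quantum Fisher information at order $N$. We prove that all of them pay a correction of order $\sqrt N$, and that this correction separates the three classes. We determine the ultimate limit up to $o(\sqrt N)$ and construct a superposition of causal orders that attains it.

## I. INTRODUCTION

Imagine that a laboratory may use a noisy qubit gate $N$ times before it has to measure. The gate rotates by an unknown angle $\phi$ about a known axis. How well can $\phi$ be determined, and does it matter how the $N$ uses are wired together?

For a single use, Brivio *et al.* [1] showed that phase diffusion of amplitude $\Delta$ limits the quantum Fisher information (QFI) to $\eta^2$, with $\eta=e^{-\Delta^2}$. They reached this value with equatorial probes and an adaptive spin measurement. Repeating their scheme gives $N\eta^2$, whereas the best entangled probes give $cN+o(N)$, with $c=\eta^2/(1-\eta^2)$ [2–5]. The same leading term is optimal for sequential schemes [6, 7], for superpositions of causal orders [8] and, as Wei, Li and Pang recently proved, for all processes with indefinite causal order [9].

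Any difference between these classes therefore lies in the next term. For this channel the analytic finite-$N$ bounds [4, 8–10] stay within a constant of $cN$, and their refinements [11] are numerical. Strict separations are known for a few uses [8, 12, 13], for noise that vanishes as $1/N$ [14], and for other estimation tasks [15]. The closest earlier work is that of Knysh, Chen and Durkin [16]. Their continuum approximation for symmetric parallel probes yields the correction $-2c^{3/2}\sqrt N$.

Here we prove that this value is optimal among all parallel schemes. We then show that sequential schemes have a strictly smaller correction, that indefinite order reduces it further, and that no scheme removes it. The smallest possible coefficient is the value of a classical variational problem which does not depend on $\Delta$.

Section II states the results and reduces the problem to one about the environment, using the Fisher-information trade-off of Faist *et al.* [17]. Section III treats parallel and sequential schemes. Section IV derives the ultimate limit and a scheme that attains it. Section V discusses what remains open.

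## II. PHASE-SHIFT ESTIMATION WITH $N$ GATES

### A. Schemes and limits to precision

Each use of the gate applies $e^{-i\phi\sigma_z/2}$ and an independent phase diffusion. Populations are unchanged, and $\varrho_{01}\mapsto\eta e^{-i\phi}\varrho_{01}$. We fix $0<\eta<1$ and write

$$
s=\sqrt{1-\eta^2},\qquad c=\eta^2/s^2,\qquad R=(cN)^{1/4}. \tag{1}
$$

Noiseless ancillas and controls are free. We consider four nested classes of schemes [12].

- *Parallel* (par): the gates act on $N$ qubits of one entangled state.
- *Sequential* (seq): the gates act in a fixed order, with arbitrary operations between them.
- *Causal superposition* (sup): a control system, kept until the final measurement, coherently selects among sequential schemes with different orders.
- *General* (gen): any process matrix [18]. This is a completely positive multilinear map that turns every $N$-tuple of channels into a normalized output state.

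Let $H_N$ be the supremum of the QFI $H$ of the output over a class. After $M$ repetitions, the quantum Cramér–Rao bound is $\mathrm{Var}[\phi]\ge 1/(MH_N)$ [19]. A known rotation can be appended to each gate, so $H_N$ does not depend on $\phi$ and we work at $\phi=0$. As usual, that rotation can be tuned on a vanishing fraction of the repetitions when $M\to\infty$ [1, 20]. Define $\kappa_N$ by

$$
H_N=cN-\kappa_N\,c^{3/2}\sqrt N. \tag{2}
$$

Let $\gamma(u)$ be the standard normal density and $\mathcal D=\partial_v-v\,\partial_u$. For a finite positive measure $\mu$ on the $(u,v)$ plane, set

$$
\mathcal I(\mu)=\sup_{f\in C_c^\infty}\int(2\mathcal Df-f^2)\,d\mu ,\qquad \kappa_*=\inf_\mu\mathcal I(\mu). \tag{3}
$$

The infimum runs over probability measures with $u$-marginal $\gamma$, which we call *admissible*. Equivalently, $\mathcal I(\mu)$ is the least constant such that $(\int\mathcal Df\,d\mu)^2\le\mathcal I\int f^2d\mu$ for all real $f\in C_c^\infty$. It is subadditive and homogeneous in $\mu$. For a smooth density $P$ it equals the Fisher information $\int(\mathcal DP)^2/P$.

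**Main result.** For every $0<\eta<1$, as $N\to\infty$,

$$
\lim\kappa_N^{\rm par}=2, \tag{4a}
$$

$$
\sqrt2\le\liminf\kappa_N^{\rm seq}\le\limsup\kappa_N^{\rm seq}<1.95, \tag{4b}
$$

$$
\lim\kappa_N^{\rm sup}=\lim\kappa_N^{\rm gen}=\kappa_*, \tag{4c}
$$

$$
\sqrt3/4\le\kappa_*\le(2\sqrt3-2)^{1/2}<1.211. \tag{4d}
$$

Moreover, for every $N$, with $\beta=1+3c$,

$$
H_N^{\rm par}\le c\,\big(N-2\sqrt{cN}+5c+3\big), \tag{5a}
$$

$$
H_N^{\rm seq}\le c\,\big(N+\beta-\sqrt{2cN+\beta^2}\big). \tag{5b}
$$

In particular, for large $N$,

$$
H^{\rm seq}_N-H^{\rm par}_N>0.05\,c^{3/2}\sqrt N,\qquad H^{\rm sup}_N-H^{\rm seq}_N>0.2\,c^{3/2}\sqrt N .
$$

Both gaps diverge, although the ratios of these QFIs tend to one.

### B. Reduction to the environment

Give each gate an environment qubit, with Pauli matrices $X,Y,Z$. At $\phi=0$ the gate is dilated by the isometry $V|b\rangle=|b\rangle|e_b\rangle$, $b=0,1$, where

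$$
|e_0\rangle=\begin{pmatrix}\cos\alpha\\ \sin\alpha\end{pmatrix},\qquad |e_1\rangle=\begin{pmatrix}\sin\alpha\\ \cos\alpha\end{pmatrix},\qquad \sin2\alpha=\eta,\quad\cos2\alpha=s .
$$

These states have Bloch vectors $(\eta,0,\pm s)$ and satisfy $(Z-i\eta Y)|e_b\rangle=(-1)^bs|e_b\rangle$.

Purifying a scheme cannot lower its QFI. We may therefore assume that the output and the $N$ environments are in a pure state $|\Psi\rangle$, which is multilinear in the $N$ isometries. Let $\tau$ be the state of the environments and $\langle\cdot\rangle$ the expectation in $\tau$. Write $S_x=\sum_kX_k$, and likewise $S_y,S_z$.

Two facts hold for every general scheme. First, take $B$ equal to $\mathbb 1$, $(\mathbb 1\pm X)/2$ or $(\mathbb 1\pm Y)/2$. Then $V^\dagger BV=\langle e_0|B|e_0\rangle\mathbb 1$, so the map $\mathrm{Tr}_E[BV\cdot V^\dagger]$ is that multiple of a channel. Normalization of the process gives

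$$
\langle B_1\otimes\dots\otimes B_N\rangle=\prod_k\langle e_0|B_k|e_0\rangle .
$$

Thus the outcomes of the $X_k$ are independent with mean $\eta$, and $\langle S_y^2\rangle=N$.

Second, multilinearity gives $\partial_\phi|\Psi\rangle=-\frac{i}{2s}(S_z-i\eta S_y)|\Psi\rangle$. The $S_z$ term generates a unitary on the environment and drops out of the output state $\varrho$. Hence

$$
\partial_\phi\varrho=-\sqrt c\;\mathrm{Tr}_E\big[S_y|\Psi\rangle\langle\Psi|\big].
$$

Let $\lambda_n$ and $|n\rangle$ be the eigenvalues and eigenvectors of $\tau$. The Schmidt decomposition of $|\Psi\rangle$ yields

$$
H=c\sum_{nm}\frac{2\lambda_n\lambda_m}{\lambda_n+\lambda_m}\,|\langle n|S_y|m\rangle|^2 ,
$$

where terms with $\lambda_n+\lambda_m=0$ are omitted. The QFI of the rotated environment $e^{i\vartheta S_y/2}\tau e^{-i\vartheta S_y/2}$ with respect to $\vartheta$ is

$$
G(\tau)=\sum_{nm}\frac{(\lambda_n-\lambda_m)^2}{2(\lambda_n+\lambda_m)}\,|\langle n|S_y|m\rangle|^2 .
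$$

Adding the two sums gives $H/c+G=\langle S_y^2\rangle=N$. Therefore

$$
H=c\,[N-G(\tau)],\qquad \kappa_N=\inf_\tau G(\tau)/R^2, \tag{6}
$$

where $\tau$ ranges over the environment states of the class. The first identity is the trade-off of Ref. [17], applied to the tangent vector $S_y|\Psi\rangle$.

Equation (6) has a simple geometric reading. A good scheme leaves the environment insensitive to rotations. But $S_x$ is pinned at $\eta N\pm O(\sqrt N)$, which lets the collective spin spread only over an angle of order $N^{-1/4}$. This suggests $G\gtrsim\sqrt N$, as we prove below.

### C. Bounds on $G$ and design of schemes

Write $\delta K=-\frac i2[S_y,K]$. This is a derivation with $\delta Z_k=X_k$ and $\delta X_k=-Z_k$. Lower bounds on $G$ will come from the variational form of the QFI [21],

$$
G(\tau)=\max_{K=K^\dagger}\big[2\langle\delta K\rangle-\langle K^2\rangle\big]. \tag{7}
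$$

The maximizer is the symmetric logarithmic derivative $L$, for which $\langle\delta L\rangle=\langle L^2\rangle=G$.

For upper bounds, suppose that $\tau=\mathbb E[\Omega]$ and $\partial_\vartheta\tau=\mathbb E[\ell\,\Omega]$, with $\Omega$ a random state and $\ell$ a real random variable. Since $2\ell K-K^2\le\ell^2$, Eq. (7) gives

$$
G(\tau)\le\mathbb E[\ell^2]. \tag{8}
$$

Schemes will be built with the following rule.

*Design rule.* Let a classical random process generate qubit states $\omega_1,\dots,\omega_N$ in turn, with Bloch vectors $(x_k,0,z_k)$. Suppose that each $x_k$ has mean $\eta$ conditionally on the past. Then $\mathbb E[\omega_1\otimes\dots\otimes\omega_N]$ is the environment state of a sequential scheme.

To prove this, let $\tau_k=\mathbb E[\omega_1\otimes\dots\otimes\omega_k]$. The conditional mean of $\omega_k$ has Bloch vector $(\eta,0,z)$ with $|z|\le s$. It thus equals $\sum_bp_b|e_b\rangle\langle e_b|$, with probabilities $p_b$ that depend on the past. Consequently

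$$
\tau_k=\sum_b\tau^{(b)}\otimes|e_b\rangle\langle e_b|,\qquad \tau^{(b)}=\mathbb E[p_b\,\omega_1\otimes\dots\otimes\omega_{k-1}]\ge0,
$$

and $\tau^{(0)}+\tau^{(1)}=\tau_{k-1}$.

By induction, the laboratory holds a purification of $\tau_{k-1}$. If $|\Phi_b\rangle$ purifies $\tau^{(b)}$, then $\sum_b|b\rangle|\Phi_b\rangle$ is another purification of $\tau_{k-1}$, so an isometry in the laboratory produces it. Sending its first qubit through the gate gives $\tau_k$, which proves the rule.

If the $\omega_k$ are independent given a variable drawn at the start, then $\tau=\sum_{\mathbf b}P(\mathbf b)\bigotimes_k|e_{b_k}\rangle\langle e_{b_k}|$ for some distribution $P$. In that case the parallel probe $\sum_{\mathbf b}\sqrt{P(\mathbf b)}\,|\mathbf b\rangle$ is enough.

## III. PHASE-SHIFT ESTIMATION WITH A FIXED ORDER

### A. Limit for parallel schemes

For any parallel scheme, $\tau$ is a mixture of product states $|e\rangle=\bigotimes_k|e_{b_k}\rangle$. Fix one of them, and let $z_k=\pm s$ be the $z$ components of its Bloch vectors. Set $z=\sum_kz_k$ and $Q=z^2-Ns^2$. With $\tilde X=X-\eta$, we test Eq. (7) on

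$$
K=a\sum_jZ_j-b\sum_{j\ne k}Z_j\tilde X_k ,
$$

for which $\langle e|\delta K|e\rangle=aN\eta+bQ$.

Let $|k\rangle$ and $|jk\rangle$ denote $|e\rangle$ with the indicated factors replaced by orthogonal states. With suitable phases, $Z_k|e\rangle=z_k|e\rangle+\eta|k\rangle$ and $\tilde X_k|e\rangle=-z_k|k\rangle$. Hence

$$
K|e\rangle=az|e\rangle+\sum_k[a\eta+bz_k(z-z_k)]\,|k\rangle+b\eta\sum_{j<k}(z_j+z_k)|jk\rangle ,
$$

$$
\langle e|K^2|e\rangle=a^2N+b^2s^2N(N-1)+Q\,[(a+b\eta)^2+b^2s^2(N-2)] .
$$

Choose $b=1/(Ns^2)$ and $a=(\sqrt{N+2}-\sqrt c)/(Ns)$. The last bracket then equals $2b$, so $Q$ cancels from Eq. (7). For every mixture we obtain

$$
G\ge2\sqrt{c(N+2)}-2c-\frac{(\sqrt{N+2}-\sqrt c)^2+N-1}{Ns^2}.
$$

If $N\ge c$, the fraction is at most $3/s^2=3(1+c)$, and so $G\ge2\sqrt{cN}-5c-3$. If $N<c$, this last bound is negative and holds trivially. This proves Eq. (5a).

### B. Limit for sequential schemes

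Let $G_k$ be the value of $G$ for the first $k$ environments, with $G_0=0$. Later operations do not affect these environments, and $V^\dagger XV=\eta\mathbb 1$. For any operator $A$ on the first $k-1$ of them we thus have

$$
\langle A\tilde X_k\rangle=0,\qquad\langle A\tilde X_k^2\rangle=s^2\langle A\rangle .
$$

Let $L$ be the maximizer of Eq. (7) for the first $k-1$ environments. For $b\ge0$ take

$$
K=L(1-b\tilde X_k)+b'Z_k,\qquad b'=b/(1+b\eta).
$$

Using $\{\tilde X,Z\}=-2\eta Z$, we find

$$
\langle\delta K\rangle=G_{k-1}+b'\eta+b\langle LZ_k\rangle,
$$

$$
\langle K^2\rangle=(1+b^2s^2)G_{k-1}+b'^2+2b\langle LZ_k\rangle .
$$

The correlation $\langle LZ_k\rangle$ is the only term that depends on the $k$th control, and it cancels from Eq. (7). Since $b-\eta b^2\le b'\le b$,

$$
G_k\ge G_{k-1}+2b\eta-b^2(s^2G_{k-1}+1+2\eta^2).
$$

Maximizing over $b$, and using $(1+2\eta^2)/s^2=\beta$, gives

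$$
G_k\ge G_{k-1}+\frac{c}{G_{k-1}+\beta}. \tag{9}
$$

Hence $(G_k+\beta)^2\ge(G_{k-1}+\beta)^2+2c$ and $G_N\ge\sqrt{2cN+\beta^2}-\beta$. This proves Eq. (5b) and the lower bound in Eq. (4b).

### C. Adaptive method to pass the parallel limit

Let $\varphi$ be an even probability density of unit variance, with $\sqrt\varphi\in C_c^\infty$ and Fisher information $J=\int\varphi'^2/\varphi$. Fix $w>0$, $0<t<1$, and a continuous function $g$ bounded between two positive constants.

To generate a state with *tilt* $v$, draw a sign $\zeta=\pm1$ with mean $\eta/\cos(v/R)$ and take the Bloch vector

$$
\zeta\,\big(\cos(v/R),\,0,\,\sin(v/R)\big).
$$

This is possible for bounded $v$ and large $N$, and the $x$ component has mean $\eta$. The Fisher information of one sign about $v$ is

$$
\frac{\eta^2\tan^2(v/R)}{R^2[\cos^2(v/R)-\eta^2]}=\frac{v^2}{N}\,[1+o(1)], \tag{10}
$$

uniformly for bounded $v$.

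Draw $\xi_1,\xi_2$ independently from $\varphi$ and proceed in two steps.

1. Generate $n=\lfloor tN\rfloor$ states with tilt $v_1=\sqrt w\,\xi_1$, and compute $y=\sum_{k\le n}(\zeta_k-\eta)/(s\sqrt n)$.
2. Generate the remaining states with tilt $v_2=(1-g)v_1+\sigma\xi_2$, where $g=g(y)$ and $\sigma^2=g/\sqrt{1-t}$.

The design rule turns this process into a sequential scheme. The idea is to shrink the tilt when the first signs indicate that it is large.

A rotation by $\vartheta$ shifts both tilts by $R\vartheta$ and leaves the signs unchanged. Equation (8) therefore applies with $\ell=-R(\partial_{v_1}+\partial_{v_2})\ln P$, where $P$ is the joint density of tilts and signs.

Factor $P$ into conditional laws in the order of generation. Each factor contributes to $\ell$ a term of conditional mean zero, so the contributions to $\mathbb E[\ell^2]/R^2$ add. The two tilts contribute $J/w$ and $J\,\mathbb E[g^2/\sigma^2]$, and each sign contributes the mean of Eq. (10). Thus

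$$
\frac{G}{R^2}\le\frac Jw+tw+(J+1)\sqrt{1-t}\;\mathbb E[g]+(1-t)w\,\mathbb E[\xi_1^2(1-g)^2]+o(1). \tag{11}
$$

If the first step is used for all $N$ gates, the scheme is parallel and the bound is $J/w+w+o(1)$. Smooth truncations of $\gamma$, rescaled to unit variance, have $J\to1$. Taking $w=1$ gives $\limsup\kappa_N^{\rm par}\le2$, which together with Eq. (5a) proves Eq. (4a).

For the two-step scheme take $t=1/4$ and $w=6/5$. Given $v_1$, the mean of $y$ tends to $\sqrt t\,v_1^2/2$ and its variance tends to one. By the central limit theorem, we may replace $y$ in Eq. (11) by $0.3\,\xi_1^2+\xi_0$, with $\xi_0$ an independent standard normal variable.

Next let $\varphi\to\gamma$ as above. Finally let $g$ tend to $T^2/20$, with $T=y+0.7$, through the functions $\min(T^2/20,j)+1/j$. Dominated convergence justifies both limits.

We have $\mathbb E[T^2]=2.18$. Weighting by $\xi_1^2$ turns $\xi_1^2$ into a chi-square variable with three degrees of freedom. Under this weight, the first four cumulants of $T$ are exactly $1.6$, $1.54$, $0.648$ and $1.1664$. Hence $\mathbb E[\xi_1^2T^2]=4.1$ and $\mathbb E[\xi_1^2T^4]=42.6364$, and

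$$
\limsup\kappa_N^{\rm seq}\le\frac56+\frac3{10}+0.109\sqrt3+\frac9{10}\,(1-0.41+0.106591)<1.9491 .
$$

This completes the proof of Eq. (4b).

## IV. PHASE-SHIFT ESTIMATION WITH AN INDEFINITE ORDER

### A. The ultimate limit

We first show that $\liminf\kappa_N^{\rm gen}\ge\kappa_*$. Take a sequence of general schemes along which $G/R^2$ tends to this lower limit, which is finite by Sec. III C. Define

$$
\hat u=\frac{S_x-\eta N}{s\sqrt N},\qquad \hat v=\frac{R\,S_z}{\eta N}.
$$

The rotation $K\mapsto e^{-i\vartheta S_y/2}Ke^{i\vartheta S_y/2}$ acts on these operators affinely:

$$
\begin{aligned}
\hat u&\mapsto\hat u\cos\vartheta-R\hat v\sin\vartheta-R^2(1-\cos\vartheta),\\
\hat v&\mapsto\hat v\cos\vartheta+(R+\hat u/R)\sin\vartheta .
\end{aligned} \tag{12}
$$

They almost commute, since $\|[\hat u,\hat v]\|=O(1/R)$. For $\mathbf x=(a,b)$ put $W(\mathbf x)=e^{i(a\hat u+b\hat v)}$ and $\chi_N(\mathbf x)=\langle W(\mathbf x)\rangle$. The Trotter bound $\|e^{iA}e^{iB}-e^{i(A+B)}\|\le\frac12\|[A,B]\|$ gives

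$$
\|W(\mathbf x)W(\mathbf y)-W(\mathbf x+\mathbf y)\|=O(|\mathbf x||\mathbf y|/R). \tag{13}
$$

We claim that the $\chi_N$ are equicontinuous on compact sets. Let

$$
d(\mathbf x)^2=\langle|W(\mathbf x)-1|^2\rangle=2-2\,\mathrm{Re}\,\chi_N(\mathbf x).
$$

Up to the error (13), we have $|\chi_N(\mathbf x+\mathbf y)-\chi_N(\mathbf x)|\le d(\mathbf y)$ and $d(\mathbf x+\mathbf y)\le d(\mathbf x)+d(\mathbf y)$. It is thus enough to show that $d(a,0)$ and $d(0,b)$ vanish at the origin uniformly in $N$.

The first is immediate, because $\langle\hat u^2\rangle=1$ gives $d(a,0)\le|a|$. For the second, Eq. (7) implies that a rotation changes $\langle K\rangle$ by at most $|\vartheta|\sqrt G\,\|K\|$. Given $0<|b|\le1$ and $R\ge1$, choose $a=\sqrt{|b|}$ and $\vartheta=-\arcsin[b/(aR)]$. Then $|\vartheta|\le2a/R$ and $R^2(1-\cos\vartheta)\le a^2$. Taking $K=\cos(a\hat u)$ and using Eq. (12), we get

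$$
d(a\cos\vartheta,b)\le\big(a^2+4a\sqrt G/R\big)^{1/2}+a^3 .
$$

It follows that $d(0,b)=O(|b|^{1/4})$ uniformly in $N$, which proves the claim.

By the Arzelà–Ascoli theorem, a subsequence of the $\chi_N$ converges to a continuous function. This function is positive definite by Eq. (13). By Bochner's theorem it is the characteristic function of a probability measure $\mu$. The outcomes of the $X_k$ are independent, so the central limit theorem shows that $\mu$ is admissible.

For real $f\in C_c^\infty$, write $f(u,v)=\int\tilde f(\mathbf x)e^{i(au+bv)}d\mathbf x$ and define the Hermitian operator $\mathrm{Op}(f)=\int\tilde f(\mathbf x)W(\mathbf x)\,d\mathbf x$. Dominated convergence and Eq. (13) give

$$
\langle\mathrm{Op}(f)\rangle\to\int f\,d\mu,\qquad\langle\mathrm{Op}(f)^2\rangle\to\int f^2d\mu .
$$

The map $\mathrm{Op}$ commutes with affine substitutions. Differentiating Eq. (12) therefore yields

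$$
\delta\,\mathrm{Op}(f)=R\;\mathrm{Op}\big(\mathcal Df+R^{-2}u\,\partial_vf\big).
$$

Inserting $K=R\,\mathrm{Op}(f)$ in Eq. (7), we obtain $\lim G/R^2\ge\int(2\mathcal Df-f^2)\,d\mu$. The supremum over $f$ is $\mathcal I(\mu)\ge\kappa_*$, as required.

### B. An optimal superposition of orders

Call an admissible density $\gamma(u)p(u,v)$ *regular* if $p=\varphi(v)h(u,v)$, where $\sqrt\varphi\in C_c^\infty$, $\inf h>0$, and $h$ is smooth and bounded together with its derivatives. We show that every regular density satisfies

$$
\limsup\kappa_N^{\rm sup}\le\mathcal I(\gamma p). \tag{14}
$$

Fix $0<\epsilon<1$. Independently declare each gate *late* with probability $\epsilon$, and *early* otherwise. Then generate the states $\omega_k$ as follows.

1. Give each early gate the Bloch vector $(x_k,0,0)$, where the $x_k=\pm1$ are independent with mean $\eta$. Put $\xi_k=(x_k-\eta)/(s\sqrt{1-\epsilon})$ for early gates and $\xi_k=0$ for late ones.
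2. Compute $u=\sum_k\xi_k/\sqrt N$ and draw $v$ from $p(u,\cdot)$.
3. Give each late gate the Bloch vector $(x_k,0,z_k)=\big(\eta,0,\eta v/(\epsilon R)\big)$. This is a valid state for large $N$.

For a given set of late gates, the design rule provides a sequential scheme in which those gates come last. We superpose these schemes, with amplitudes equal to the square roots of the probabilities of the sets. The resulting causal superposition has environment state

$$
\tau=\mathbb E\int dv\;p(u,v)\,\Omega,\qquad\Omega=\bigotimes_k\omega_k .
$$

Here $\mathbb E$ averages over the independent labels $x_k\in\{1,-1,\eta\}$. The $\xi_k$ are bounded, independent and identically distributed, with mean zero and variance one.

At fixed $v$, neither $u_k=u-\xi_k/\sqrt N$ nor $\Omega_k=\bigotimes_{j\neq k}\omega_j$ depends on the $k$th label. Under rotation,

$$
\partial_\vartheta\tau=\sum_k\mathbb E\int dv\;p(u,v)\,\frac{x_kZ_k-z_kX_k}{2}\otimes\Omega_k . \tag{15}
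$$

We rewrite both parts of this sum in the form required by Eq. (8).

For the $Z$ part, define $A(u,v)=\mathbb E'[x'\,p(u+\xi'/\sqrt N,v)]$, where $(x',\xi')$ belongs to one further independent label. Averaging over the $k$th label gives

$$
\sum_k\mathbb E\int dv\,A(u_k,v)\,\frac{Z_k}2\otimes\Omega_k
=\frac R\eta\,\mathbb E\int dv\,A(u,v)\,\partial_v\Omega
=-\frac R\eta\,\mathbb E\int dv\,(\partial_vA)\,\Omega .
$$

The first equality holds because only late factors depend on $v$, a gate is late with probability $\epsilon$, and in that case $u=u_k$.

The $X$ part of Eq. (15) equals

$$
-\frac\eta R\sum_k\mathbb E\int dv\,v\,p(u_k,v)\,\frac{X_k}2\otimes\Omega_k
=-\frac{R}{\sqrt{1-\epsilon}}\,\mathbb E\int dv\,vB\,\Omega ,
$$

with $B=N^{-1/2}\sum_k\xi_k\,p(u_k,v)$. Here we used $\mathbb E[\xi_k\omega_k]=s\sqrt{1-\epsilon}\,X_k/2$ and $\eta/(Rs)=R/\sqrt N$.

Both $\partial_vA$ and $B$ vanish wherever $p$ does. Equation (8) thus gives

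$$
\frac G{R^2}\le\mathbb E\int\frac{dv}{p}\left[\frac{\partial_vA}{\eta}+\frac{vB}{\sqrt{1-\epsilon}}\right]^2. \tag{16}
$$

By Taylor's theorem, uniformly in the labels and in $v$,

$$
\frac{\partial_vA}{\eta}=\partial_vp+O\!\left(\frac{\varphi+|\varphi'|}{\sqrt N}\right),\qquad
B=up-\frac{\sum_k\xi_k^2}{N}\,\partial_up+O\!\left(\frac{\varphi}{\sqrt N}\right).
$$

The remainders are negligible in Eq. (16), because $p\ge\varphi\inf h$ and $\int\varphi'^2/\varphi<\infty$. Also, $\sum_k\xi_k^2/N\to1$ in mean square. The remaining $v$ integral is a continuous function of $u$ of size $O(1+u^2)$. Since $u$ has a bounded fourth moment, the central limit theorem gives

$$
\limsup\frac G{R^2}\le\iint du\,dv\,\frac\gamma p\left[\partial_vp+\frac{v\,(up-\partial_up)}{\sqrt{1-\epsilon}}\right]^2 .
$$

Finally, $\mathcal D(\gamma p)=\gamma\,[\partial_vp+v(up-\partial_up)]$. Letting $\epsilon\to0$ proves Eq. (14).

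### C. Regular densities are enough

Let $\mu$ be admissible with $\mathcal I(\mu)<\infty$, and fix $\lambda,\epsilon\in(0,1)$. We approximate $\mu$ by means of three operations.

*Cutoff.* Let $\psi_\Lambda=\psi(u/\Lambda^2,v/\Lambda)$, where $\psi\in C_c^\infty$, $0\le\psi\le1$, and $\psi=1$ near the origin. Then $\mathcal D\psi_\Lambda=O(1/\Lambda)$. The identity $\psi_\Lambda^2\mathcal Df=\mathcal D(\psi_\Lambda^2f)-2f\psi_\Lambda\mathcal D\psi_\Lambda$ gives

$$
\sqrt{\mathcal I(\psi_\Lambda^2\mu)}\le\sqrt{\mathcal I(\mu)}+O(1/\Lambda).
$$

*Mollification.* In the coordinates $(r,v)$, with $r=u+v^2/2$, the field $\mathcal D$ is simply $\partial_v$. Convolution in these coordinates with a $C_c^\infty$ probability density therefore does not increase $\mathcal I$.

*Gaussian smoothing.* Let $\mathcal O\nu$ be the image of a measure $\nu$ under the random map

$$
\Phi(u,v)=\big(\lambda^2u+\sqrt{1-\lambda^4}\,\xi,\ \lambda v\big),
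$$

with $\xi$ standard normal. Since $\mathcal D(f\circ\Phi)=\lambda(\mathcal Df)\circ\Phi$, we have $\mathcal I(\mathcal O\nu)\le\mathcal I(\nu)/\lambda^2$.

Write the $u$-marginal of $\mathcal O\nu$ as $m\gamma$. Then $m(u)=\int\mathcal M(u,u')\,d\nu(u',v)$, where $\mathcal M$ is the Mehler kernel, which multiplies the $j$th Hermite polynomial by $\lambda^{2j}$.

For $\nu=\psi_\Lambda^2\mu$, the $u$-marginal of $\nu$ divided by $\gamma$ lies in $[0,1]$ and tends to $1$ in $L^2(\gamma)$ as $\Lambda\to\infty$. Hence $m\le1$, and $m\to1$, $m'\to0$ in $L^2(\gamma)$. The kernel and its derivatives are bounded for $u\in\mathbb R$ and $u'$ in a compact set. A sufficiently narrow mollification of $\nu$ thus changes $m$ and $m'$ by arbitrarily little in the supremum norm.

We obtain densities $\nu_n\in C_c^\infty$ with $\limsup\mathcal I(\nu_n)\le\mathcal I(\mu)$ and $m_n\le1+1/n$, such that $m_n\to1$ and $m_n'\to0$ in $L^2(\gamma)$. To restore the marginal, fix a probability density $\varphi$ with $\sqrt\varphi\in C_c^\infty$ and put

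$$
P_n=(1-\epsilon)\,\mathcal O\nu_n+\gamma(u)w_n(u)\varphi(v),\qquad w_n=1-(1-\epsilon)m_n .
$$

For large $n$ we have $\epsilon/2\le w_n\le1$, and $P_n$ is admissible. Moreover,

$$
\mathcal I(\gamma w_n\varphi)=\iint\gamma w_n\varphi\left(\frac{\varphi'}{\varphi}+uv-\frac{v\,w_n'}{w_n}\right)^2\to\epsilon\,\mathcal I(\gamma\varphi).
$$

By subadditivity, $\limsup\mathcal I(P_n)\le\mathcal I(\mu)/\lambda^2+\epsilon\,\mathcal I(\gamma\varphi)$.

The function $P_n/\gamma$ is smooth, is bounded with its derivatives, and vanishes for large $|v|$. Mix $P_n$ with a small weight of $\gamma\varphi_1$, where $\varphi_1$ is of the same type as $\varphi$ and is positive on a neighbourhood of the $v$-support of $P_n$. The mixture is regular, and by convexity it raises $\mathcal I$ by arbitrarily little.

Letting $\lambda\to1$ and $\epsilon\to0$ shows that the infimum of $\mathcal I$ over regular densities is $\kappa_*$. Together with Sec. IV A, Eq. (14) and $\kappa_N^{\rm gen}\le\kappa_N^{\rm sup}$, this proves Eq. (4c).

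### D. Size of the optimal coefficient

For the upper bound in Eq. (4d), take the admissible density

$$
P(u,v)=\frac{\gamma(u)}{\mathcal Z(u)}\,e^{-uv^2/2-v^4/8},\qquad\mathcal Z(u)=\int dv\,e^{-uv^2/2-v^4/8}.
$$

Let $q(u)=\mathbb E[v^2|u]=-2\mathcal Z'/\mathcal Z$. The product $P\mathcal Z$ depends only on $r=u+v^2/2$. Hence $\mathcal D\ln P=-vq/2$ and $\mathcal I(P)=\mathbb E[q^3]/4$.

Integration by parts in $v$ gives $\mathbb E[v^4|u]=2-2uq$. This is at least $q^2$, so $q\le2|u|+\sqrt2$. It also yields

$$
q'=-\tfrac12\mathrm{Var}(v^2|u)=-1+uq+q^2/2 .
$$

Multiply by a function $f(u)$ and use the Gaussian identity $\mathbb E[(fq)']=\mathbb E[ufq]$. For $f$ and $f'$ of polynomial growth we get

$$
\mathbb E[fq^2]=2\,\mathbb E[f-f'q]. \tag{17}
$$

Put $m=\mathbb E[q]$ and $a=-\mathbb E[uq]$. The choices $f=1,u,u^2,q$ give

$$
\mathbb E[q^2]=2,\quad\mathbb E[uq^2]=-2m,\quad\mathbb E[u^2q^2]=2+4a,\quad\mathbb E[q^3]=2m-\mathbb E[uq^2]=4m .
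$$

Thus $\mathcal I(P)=m$. The Cauchy–Schwarz inequality for the covariances of $q$ with $u$ and with $uq$ reads

$$
a^2\le2-m^2,\qquad m^2(2-a)^2\le(2-m^2)(2+4a-a^2).
$$

The second inequality simplifies to $3m^2\le2+4a-a^2$. Use the first if $a\ge\sqrt3-1$, and the second otherwise. In both cases $m^2\le2\sqrt3-2$, which is the upper bound.

For the lower bound, consider a smooth, compactly supported density of $v$ with Fisher information $J$, and let $\varsigma^2=\mathrm{Var}(v^2)$. We claim that

$$
J\varsigma\ge\sqrt3/2. \tag{18}
$$

The product is scale invariant, so we may assume $\mathbb E[v^2]=1$. We use the Cramér–Rao inequality $J\ge(\mathbb E f')^2/\mathbb E f^2$. The choice $f=v$ gives $J\ge1$, which settles the case $\varsigma\ge\sqrt3/2$. Otherwise put $x=v^2$ and $f=v(x-1)/(x+3)$. Then

$$
f^2\le\frac{(x-1)^2}{12},\qquad f'=\frac x2-\frac{(x-1)^2(x+6)}{2(x+3)^2}\ge\frac x2-\frac{(x-1)^2}{3}.
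$$

Hence $\mathbb Ef'\ge1/4$ and $J\ge3/(4\varsigma^2)$, which again gives Eq. (18).

For a regular density, $\mathcal I$ is the average over $r$ of the Fisher information of $v$ given $r$. Furthermore, $\mathrm{Var}(v^2|r)=4\,\mathrm{Var}(u|r)$ and $\mathbb E[\mathrm{Var}(u|r)]\le1$. Equation (18) and Jensen's inequality give

$$
\mathcal I\ge\frac{\sqrt3}{4}\,\mathbb E\big[\mathrm{Var}(u|r)^{-1/2}\big]\ge\frac{\sqrt3}4 .
$$

By Sec. IV C the same bound holds for $\kappa_*$. This completes the proof of the main result.

## V. CONCLUSIONS

The ultimate QFI for $N$ uses of a phase-diffused qubit gate is $cN-\kappa_*c^{3/2}\sqrt N+o(\sqrt N)$. A superposition of causal orders attains it, so more general processes bring no further gain at this order. Sequential schemes cannot attain it, yet they exceed every parallel scheme by an amount of order $\sqrt N$.

Inverting Eq. (2) expresses the result as a cost. The least number of gates that gives a QFI of $1/\sigma_\phi^2$ is

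$$
N=\frac{e^{2\Delta^2}-1}{\sigma_\phi^2}+\frac{\kappa_N+o(1)}{\sigma_\phi},\qquad\sigma_\phi\to0 .
$$

The first term depends on the noise and not on the causal structure. The second depends on the causal structure, and the limits (4) on its coefficient do not involve the noise.

Two questions remain open. We have no closed form for $\kappa_*$, only the characterization (3) and the bounds (4d). For sequential schemes we have bracketed the coefficient without proving that it converges. All our results concern local estimation at fixed noise strength with ideal controls, and we have not minimized the size of the ancillas.
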